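\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Dual divergence tests under contamination: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic level and power of dual $\phi$-divergence tests under
shrinking contamination (obtained in Toma and Broniatowski \cite{TB})
are derived from one concavity inequality and one characteristic
function computation. No expansion of the underlying estimator is
needed. Two provisos which are tacit in the original proof are made
explicit: the maximizer is a consistent one, and a weak form of
Lindeberg's condition holds. Examples show that the statement is false
if either is dropped.
\end{abstract}

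\section{Introduction}

Divergence criteria are a standard source of procedures which resist
outliers at little cost in efficiency; see Beran \cite{Be}, Lindsay
\cite{Li} and Basu et al.\ \cite{BHHJ}. The dual form of a divergence,
due to Liese and Vajda \cite{LV} and Broniatowski and Keziou
\cite{BK06}, makes such criteria usable without smoothing. The limit
laws of the resulting estimators under the model are given in
Broniatowski and Keziou \cite{BK09}.

Toma and Broniatowski \cite{TB} studied their robustness. The main
result of that paper, Proposition 8, gives the asymptotic power of a
dual divergence test when the parameter is shifted, and the data are
contaminated, at rate $n^{-1/2}$. The formula for the level
(Proposition 9) is a special case. The proof goes through Propositions
6 and 7 of \cite{TB}. It establishes consistency of the estimator, gets
its rate from the estimating equation, and expands the criterion to
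third order around the maximizer for the contaminated law, which moves
with $n$. It then identifies a variance under that law and expands the
moving centre. Ghosh et al.\ \cite{GBP} also expand around a moving
centre, for another divergence test. The general treatment of robust
tests in Heritier and Ronchetti \cite{HR} uses Fr\'echet
differentiability, which is not assumed here. Le Cam's third lemma does
not apply directly, since point mass contamination of a continuous
model destroys contiguity.

The present paper works at the null value $\theta_0$ throughout. The
test statistic is the maximum of a strongly concave function whose
gradient at $\theta_0$ is $O_P(n^{-1/2})$. It is therefore within
$O_P(n^{-1})$ of the value of this function at $\theta_0$, which is the
sample mean of a fixed function. The shift and the contamination
together form one signed measure $\nu$, and the usual proof of the
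central limit theorem gives the limit law of that mean. The
intermediate propositions of \cite{TB} are not needed, and we recover
them afterwards.

The tools are classical. That an optimal value is, to first order, the
criterion at the true optimizer is the envelope principle; see Shapiro
\cite{Sh} for its statistical form and \cite{BK09} for the
uncontaminated case of the present problem. Its quantitative version
for strongly concave functions is the gradient inequality of Polyak
\cite{Po}. First order perturbations of a law are used systematically
in Rieder \cite{Ri}. Using total mass to turn a one-sided bound on
densities into an $L^1$ bound is the device of Scheff\'e \cite{Sc}; see
Pollard \cite{Pol} for a related second order argument.

Section 2 fixes the setting and discusses the hypotheses. Section 3
states the concavity inequality, and Section 4 the limit results.
Section 5 gives two counterexamples, which the proofs do not use. The
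proofs are in Section 6.

\section{Minimum divergence estimators}

\subsection{The dual criterion}

Let $\{P_\theta:\theta\in\Theta\}$, $\Theta\subset\mathbb{R}^d$, be an
identifiable model with densities $p_\theta$ with respect to a measure
$\lambda$, and let $\theta_0$ be interior to $\Theta$. Write $P_0$,
$p_0$ for $P_{\theta_0}$, $p_{\theta_0}$, and
$\dot\ell=\dot p_{\theta_0}/p_0$ for the score. We put $Qf=\int f\,dQ$.
The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector, the
operator norm of a matrix, or the total variation norm of a signed
measure.

Let $\varphi\ge0$ be strictly convex on $(0,\infty)$ with
$\varphi(1)=0$, and let $\psi(s)=s\varphi'(s)-\varphi(s)$. The
divergence and the dual criterion are
\[
\phi(\alpha,\theta_0)=P_0\,\varphi\Big(\frac{p_\alpha}{p_0}\Big),\qquad
m(\theta,\alpha,y)=P_\alpha\,\varphi'\Big(\frac{p_\alpha}{p_\theta}\Big)
-\psi\Big(\frac{p_\alpha}{p_\theta}(y)\Big).
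\]
The value $\alpha\in\Theta$ is fixed. We write
$m_\theta=m(\theta,\alpha,\cdot)$ and $m_0=m_{\theta_0}$; primes on $m$
are derivatives in $\theta$. The following regularity is assumed
throughout. The first part is presupposed by the formulas of Section 3
of \cite{TB} and their proofs. The second is contained in the standing
assumption of that section.

\medskip
(R.1) The densities are positive and $C^2$ in $\theta$, and
$P_0\|\dot\ell\|^2<\infty$. The function $\varphi$ is $C^3$ and
$\varphi''(1)>0$.

(R.2) The functions $m(\theta,\alpha,y)$ and $m(\theta,\theta_0,y)$ are
$C^2$ in $\theta$. Near $\theta_0$, their derivatives of orders 1 and 2
are dominated by a $P_0$-integrable function. The matrix $S=-P_0m_0''$
is invertible.
\medskip

Integrating $\varphi(t)\ge\varphi(s)+\varphi'(s)(t-s)$ under $P_0$,
with $t=p_\alpha/p_0$ and $s=p_\alpha/p_\theta$, gives
$P_0m_\theta\le P_0m_0=\phi(\alpha,\theta_0)$. Hence $P_0m_0'=0$ and
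$S$ is positive definite.

The observations $X_1,\dots,X_n$ have empirical measure $\Pn$. As in
Hampel et al.\ \cite{HRRS} and in \cite{TB}, they are i.i.d.\ with law
\[
Q_n=\Big(1-\frac{\varepsilon}{\sqrt n}\Big)P_{\theta_n}
+\frac{\varepsilon}{\sqrt n}\,\delta_x,\qquad
\theta_n=\theta_0+\frac{\Delta}{\sqrt n},
\]
where $\varepsilon\ge0$, $\Delta\in\mathbb{R}^d$ and $x$ are fixed and
$n$ is large.

\subsection{Some comments on the hypotheses}

Conditions (C.1)--(C.4) of \cite{TB} require $m_\theta$ to be $C^3$ in
$\theta$, with third derivatives dominated by a function $H$. They also
require $H$, $m_0$, $m_0'$ and $m_0''$ to be square integrable under
$P_{\theta_n}$ for all $n$ and $\Delta$. We only use the following
consequence, obtained with $\Delta=0$ and
$F=|m_0|+\|m_0'\|+\|m_0''\|+d^{3/2}H$.

\medskip
(C) There is a finite function $F$ with $P_0F^2<\infty$ which bounds
$|m_0|$, $\|m_0'\|$ and $\|m_0''\|$, and such that
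$\|m_\theta''-m_0''\|\le\|\theta-\theta_0\|F$ for $\theta$ near
$\theta_0$.
\medskip

The proof in \cite{TB} relies on two further points which do not appear
in its statements. Section 5 shows that neither can be omitted.

\emph{Tails.} That proof applies the Lindeberg--Feller theorem to the
criterion, to its derivatives and to $H$. Finite moments for each $n$
do not suffice for this. Lindeberg's condition reads
\begin{equation}\tag{L}
P_{\theta_n}\big(F^2\one_{\{F>\delta\sqrt n\}}\big)\to0
\quad\text{for all }\delta>0.
\end{equation}
For the main result we need only the weaker condition
\begin{equation}\tag{N}
nP_{\theta_n}(F>\delta\sqrt n)\to0\quad\text{for all }\delta>0.
\end{equation}
It says that $\max_iF(X_i)=o_P(\sqrt n)$ for samples from
$P_{\theta_n}$. It follows from (C) when $\Delta=0$, and hence whenever
$P_{\theta_n}^{\otimes n}$ is contiguous to $P_0^{\otimes n}$. So (N)
is no restriction for the level. Nor is it a restriction in models
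which are differentiable in quadratic mean (van der Vaart \cite{vdV},
Theorem 7.2 and Example 6.5), such as the normal, Cauchy and logistic
models of \cite{TB}.

\emph{The maximizer.} The estimator is introduced in \cite{TB} as a
maximizer of $\Pn m_\theta$ over $\Theta$, but the proof there
constructs and uses a local maximizer within $n^{-1/3}$ of $\theta_0$.
We maximize over a fixed closed ball $B\subset\Theta$ with centre
$\theta_0$. Its radius $r$ and a constant $\kappa>0$ are chosen so
small that (C) holds on $B$ and $S\succ(\kappa+rP_0F)I$, in the order
of symmetric matrices. Set
\[
T(Q)=\arg\max_{\theta\in B}Qm_\theta,\quad
U(Q)=\max_{\theta\in B}Qm_\theta,\qquad
\widehat\theta_n=T(\Pn),\quad \widehat\phi_n=U(\Pn).
\]
We shall see that, with probability tending to one, $\widehat\theta_n$
is the only critical point of $\Pn m_\theta$ in $B$. The results
therefore hold for every consistent sequence of local maximizers. This
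includes the one used in \cite{TB}, and the global maximizer whenever
it is consistent.

\section{Robustness of the estimators}

Call a probability measure $Q$ \emph{admissible} if $QF<\infty$ and
\[
-Qm_0''\succ(\kappa+rQF)I,\qquad \|Qm_0'\|<\kappa r/2.
\]
These inequalities are strict and $P_0$ satisfies them. So $Q$ is
admissible as soon as $QF$, $Qm_0'$ and $Qm_0''$ are close enough to
their values at $P_0$.

\begin{proposition}\label{concave}
Assume $\mathrm{(C)}$ and let $Q$ be admissible. Then $T(Q)$ is unique,
lies in the interior of $B$, and is the only critical point of
$Qm_\theta$ in $B$. For every $\tau\in B$,
\begin{equation}\label{key}
\|T(Q)-\tau\|\le\frac{2}{\kappa}\|Qm_\tau'\|,\qquad
0\le U(Q)-Qm_\tau\le\frac{1}{2\kappa}\|Qm_\tau'\|^2 .
\end{equation}
\end{proposition}

The influence function $\IF(y;U,Q)$ is the right derivative of
$U((1-t)Q+t\delta_y)$ at $t=0$. It can be read from (\ref{key}).

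\begin{proposition}\label{influence}
Under the same conditions, $\IF(y;U,Q)=m_{T(Q)}(y)-U(Q)$. In
particular, $\IF(y;U,P_0)=m_0(y)-P_0m_0$.
\end{proposition}

\section{Robust tests based on the dual criterion}

\subsection{Asymptotic results for contaminated sample means}

Define the finite signed measure $\nu$ by
\[
\nu f=\Delta^{\top}P_0(f\dot\ell)+\varepsilon\,\big(f(x)-P_0f\big).
\]

\begin{proposition}\label{expansion}
The measure $\nu$ has total mass zero, and
\[
Q_n=P_0+\frac{\nu}{\sqrt n}+\frac{\rho_n}{n}
\qquad\text{with}\quad \|\rho_n\|=O(1).
\]
\end{proposition}

\begin{proposition}\label{clt}
Assume $\mathrm{(C)}$ and $\mathrm{(N)}$. For every measurable $f$ with
$|f|\le F$, the variable $\sqrt n(\Pn f-P_0f)$ converges in
distribution to $\mathcal{N}(\nu f,\mathrm{Var}_{P_0}f)$.
\end{proposition}

\subsection{Level and power}

Let $\alpha\ne\theta_0$, and put
\[
\sigma^2=\int\IF^2(y;U,P_0)\,dP_0(y)=\mathrm{Var}_{P_0}m_0,\qquad
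c=P_0(m_0\dot\ell).
\]
Here $\sigma>0$, because $\psi$ is strictly increasing and
$p_\alpha/p_0$ is not $P_0$-a.s.\ constant. Let $\Phi$ be the standard
normal distribution function, $\alpha_0\in(0,1)$ the nominal level, and
$q=\Phi^{-1}(1-\alpha_0/2)$. Set
\[
Z_n=\frac{\sqrt n\,(\widehat\phi_n-\phi(\alpha,\theta_0))}{\sigma},\qquad
k_n=\phi(\alpha,\theta_0)+\frac{q\sigma}{\sqrt n}.
\]
The test rejects $\theta=\theta_0$ when $|Z_n|\ge q$. Its level and
power are measured in \cite{TB} by the doubled tail
$2\Pr(\widehat\phi_n\ge k_n)=2\Pr(Z_n\ge q)$.

\begin{proposition}[Main result]\label{main}
Assume $\mathrm{(C)}$ and $\mathrm{(N)}$. For observations from $Q_n$
and any $\alpha$,
\begin{equation}\label{linear}
\widehat\theta_n=\theta_0+O_P(n^{-1/2}),\qquad
\widehat\phi_n=\Pn m_0+O_P(n^{-1}).
\end{equation}
If $\alpha\neq\theta_0$, then $Z_n$ converges in distribution to
$\mathcal{N}(\mu,1)$, where
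$\mu=(\Delta^{\top}c+\varepsilon\,\IF(x;U,P_0))/\sigma$. In particular,
\begin{equation}\label{power}
\lim_{n\to\infty}2\Pr(\widehat\phi_n\ge k_n)
=2-2\Phi\left(\Phi^{-1}\Big(1-\frac{\alpha_0}{2}\Big)
-\frac{\Delta^{\top}c}{\sigma}
-\varepsilon\,\frac{\IF(x;U,P_0)}{\sigma}\right).
\end{equation}
\end{proposition}

Formula (\ref{power}) is Proposition 8 of \cite{TB}, and the case
$\Delta=0$ is the level formula of its Proposition 9. When $\mu\ne0$
the limit law is not centred, so the doubled tail differs from the
rejection probability. Proposition \ref{main} gives the latter as well:
\[
\lim_{n\to\infty}\Pr(|Z_n|\ge q)=\Phi(\mu-q)+\Phi(-\mu-q).
\]
In both formulas the contamination acts only through
$\varepsilon\,\IF(x;U,P_0)$.

For completeness we deduce Propositions 6 and 7 of \cite{TB}. Their
statements involve moments under $Q_n$, so here we use Lindeberg's
condition itself.

\begin{proposition}\label{moving}
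Assume $\mathrm{(C)}$ and $\mathrm{(L)}$. Then
$\sqrt n(\widehat\theta_n-T(Q_n))=O_P(1)$. If $\alpha\ne\theta_0$, then
\[
\frac{\sqrt n\,(\widehat\phi_n-U(Q_n))}
{[\int\IF^2(y;U,Q_n)\,dQ_n(y)]^{1/2}}
\]
converges in distribution to $\mathcal{N}(0,1)$.
\end{proposition}

The first assertion does not need the bound $|m_0|\le F$, since
replacing $m_\theta$ by $m_\theta-m_0$ leaves the maximizers unchanged.

\section{Two counterexamples}

Both examples satisfy (R.1), (R.2) and (C.1)--(C.4), with domination
over all of $\Theta$. We take $\theta_0=0$, $\alpha\ne0$ and
$\varphi(s)=-\log s+s-1$, so that $m_\theta=\log(p_\theta/p_\alpha)$.
Let $\eta$ be the standard normal density. We use that each derivative
of $u\mapsto\log(1+e^u)$ is bounded by a constant times $\min(1,e^u)$.

\subsection{Condition (N) cannot be dropped}

For $|\theta|<1/2$ let
\[
p_\theta(y)=(1-\theta^2)\,\eta(y-\theta)+\theta^2\,\eta(y-\theta^{-2}),
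\qquad p_0=\eta .
\]
Then $\log p_\theta(y)=\log\{(1-\theta^2)\eta(y-\theta)\}+\log(1+e^u)$,
where
\[
u=\log\frac{\theta^2}{1-\theta^2}+(\theta^{-2}-\theta)y
-\frac{\theta^{-4}-\theta^2}{2}.
\]
The $\theta$-derivatives of $u$ are bounded by polynomials in $|y|$ and
$1/|\theta|$. Moreover, either $\theta^{-2}\le8|y|$ or
$u\le-\theta^{-4}/4$. So $\log(1+e^u)$ is smooth and vanishes to all
orders at $\theta=0$, and each $\theta$-derivative of $m_\theta(y)$ is
bounded by a polynomial in $|y|$, uniformly in $\theta$. Also
$|m_0(y)|\le C(1+|y|)$, $\dot\ell(y)=y$ and $S=3$. Every $P_\theta$ has
all moments, so the conditions hold.

Take $\varepsilon=0$ and $\Delta=\pm1$. The second component of
$P_{\theta_n}$ is $\mathcal{N}(n,1)$ and has weight $1/n$. Thus, with
probability tending to $1-e^{-1}$, some observation exceeds $3n/4$. At
such a point $\log(p_{\theta_n}/\eta)\ge n^2/4-\log n$, and at every
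point $\log(p_{\theta_n}/\eta)\ge-1-|y|$. Since $E|X_1|$ is bounded, on
this event
\[
\widehat\phi_n\ge\Pn m_{\theta_n}\ge n/4-O_P(1).
\]
This is true whether one maximizes over $B$, over $\Theta$, or within
$n^{-1/3}$ of $\theta_0$. Hence
$\liminf2\Pr(\widehat\phi_n\ge k_n)\ge2(1-e^{-1})>1$ for both signs of
$\Delta$. For one of the signs, the right side of (\ref{power}) is at
most $\alpha_0$.

\subsection{The supremum over $\Theta$ may fail}

This example is of the type given by Kiefer and Wolfowitz \cite{KW}.
For $\theta\in\mathbb{R}$ let
\[
p_\theta(y)=\tfrac12\eta(y)+\tfrac12e^\theta\eta(e^\theta y)
=\tfrac12\eta(y)(1+e^u),\qquad
u=\theta+\frac{y^2-z}{2},\quad z=e^{2\theta}y^2 .
\]
The first three $\theta$-derivatives of $m_\theta(y)$ are bounded by
$C\min(1,e^u)(1+z)^3$. This is at most $C$ for $y=0$. For $y\ne0$ we
have $u\le a-z/4$ with $a=y^2/2+|\log|y||$, so it is at most
$C'(1+a)^3$. Also $|m_0(y)|\le C(1+y^2)$, $\dot\ell(y)=(1-y^2)/2$ and
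$S=1/2$. The conditions hold again.

Take $\Delta=0$, so that (L) holds, with $\varepsilon>0$ and $x=0$.
With probability tending to one the sample contains $0$. Since
$p_\theta\ge\eta/2$ and $p_\theta(0)\to\infty$ as $\theta\to\infty$, we
then have $\sup_\Theta\Pn m_\theta=\infty$. With this supremum as the
statistic, the left side of (\ref{power}) equals $2$, while the right
side is smaller than $2$.

\section{Proofs}

\noindent\textit{Proof of Proposition \ref{concave}}

By (C), on $B$ the function $m_\theta$ and its first two derivatives
are bounded by a constant times $F$. So we may differentiate under $Q$,
and $Qm_\theta''\preceq Qm_0''+r(QF)I\preceq-\kappa I$. Thus, for
$\theta,\tau\in B$,
\[
Qm_\theta-Qm_\tau\le\|Qm_\tau'\|\,\|\theta-\tau\|
-\frac\kappa2\|\theta-\tau\|^2\le\frac{1}{2\kappa}\|Qm_\tau'\|^2 .
\]
At a maximizer $\theta$ the left side is nonnegative, which gives
(\ref{key}). With $\tau=\theta_0$, the first bound in (\ref{key}) shows
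that every maximizer is interior, hence critical. With $\tau$ a
critical point, it shows that every maximizer equals $\tau$.
\hfill$\square$

\bigskip
\noindent\textit{Proof of Proposition \ref{influence}}

Let $\tau=T(Q)$. For small $t$, the measure $Q^t=(1-t)Q+t\delta_y$ is
admissible and $Q^tm_\tau'=t\,m_\tau'(y)$. By (\ref{key}),
$U(Q^t)=(1-t)U(Q)+t\,m_\tau(y)+O(t^2)$. \hfill$\square$

\bigskip
\noindent\textit{Proof of Proposition \ref{expansion}}

Let $R_h=p_{\theta_0+h}-p_0-h^{\top}\dot\ell\,p_0$. Since
$\rho_n=nR_{\Delta/\sqrt n}\,\lambda-\varepsilon\sqrt n\,(P_{\theta_n}-P_0)$,
it suffices to show that
\begin{equation}\label{L1}
P_0\dot\ell=0,\qquad \int|R_h|\,d\lambda=O(\|h\|^2).
\end{equation}
Under the usual assumption that $\ddot p_\theta$ is dominated by a
$\lambda$-integrable function, this is Taylor's formula. The rest of
this proof serves only to avoid that assumption.

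The function $\chi(v)=-\psi(1/v)/\varphi''(1)$ is $C^2$ and strictly
increasing, with $\chi(1)=0$ and $\chi'(1)=1$. Hence, for some $C$,
\[
v-1\ge\chi(v)-C\min\{\chi(v)^2,|\chi(v)|\}\qquad(v>0).
\]
Near $v=1$ this is Taylor's formula; elsewhere $|\chi|$ is bounded away
from zero and $v-1\ge-1$.

Put $v=p_{\theta_0+h}/p_0$, $b=\chi(v)$ and $a=h^{\top}\dot\ell$. The
functions $\varphi''(1)b$ and $m(\theta_0+h,\theta_0,\cdot)$ are $C^2$
in $h$, and their difference depends on $h$ alone. So (R.2) gives
$|b-a|\le\|h\|^2G$ for small $h$, with $P_0G<\infty$. Considering
$|b|\le2|a|$ and $|b|>2|a|$ separately, we have
$\min(b^2,|b|)\le4a^2+2|b-a|$. Therefore
\[
R_h/p_0=v-1-a\ge-\|h\|^2K,\qquad
K=4C\|\dot\ell\|^2+(1+2C)G\in L^1(P_0).
\]
Integration gives $h^{\top}P_0\dot\ell\le\|h\|^2P_0K$ for all small
$h$, so $P_0\dot\ell=0$. Then $\int R_h\,d\lambda=0$, and
$\int|R_h|\,d\lambda=2\int R_h^-\,d\lambda\le2\|h\|^2P_0K$. This proves
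(\ref{L1}). \hfill$\square$

\bigskip
\noindent\textit{Proof of Proposition \ref{clt}}

Fix $t\in\mathbb{R}$, and let $g=f-P_0f$ and $w_n=e^{itg/\sqrt n}-1$.
The characteristic function to be computed is $(1+Q_nw_n)^n$, and
\[
nQ_nw_n=nP_0w_n+\sqrt n\,\nu w_n+\rho_nw_n .
\]
By the Cauchy--Schwarz inequality, $|\nu|F<\infty$. So, by dominated
convergence, the first two terms tend to $-t^2P_0g^2/2$ and to
$it\,\nu g=it\,\nu f$.

For the third term, let $E_n=\{F>\delta\sqrt n\}$. For large $n$ we
have $x\notin E_n$, and
\begin{align*}
|\rho_n|(E_n)&\le nQ_n(E_n)+nP_0(E_n)+\sqrt n\,|\nu|(E_n)\\
&\le nP_{\theta_n}(E_n)+\delta^{-2}P_0(F^2\one_{E_n})
+\delta^{-1}|\nu|(F\one_{E_n})\longrightarrow0 .
\end{align*}
Now $|w_n|\le2$ everywhere, and $|w_n|\le|t|(\delta+P_0F/\sqrt n)$
outside $E_n$. As $\|\rho_n\|$ is bounded and $\delta$ is arbitrary,
$\rho_nw_n\to0$. Hence
$(1+Q_nw_n)^n\to\exp(it\,\nu f-t^2P_0g^2/2)$. \hfill$\square$

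\bigskip
\noindent\textit{Proof of Proposition \ref{main}}

Apply Proposition \ref{clt} to $F$ and to the entries of $m_0'$ and
$m_0''$. It shows that $\Pn$ is admissible with probability tending to
one, and that $\Pn m_0'=O_P(n^{-1/2})$. Then (\ref{key}), with $Q=\Pn$
and $\tau=\theta_0$, gives (\ref{linear}). Thus
$\sigma Z_n=\sqrt n(\Pn m_0-P_0m_0)+o_P(1)$, which converges in
distribution to $\mathcal{N}(\nu m_0,\sigma^2)$ by Proposition
\ref{clt}. Finally, $\nu m_0=\sigma\mu$ by Proposition \ref{influence}.
\hfill$\square$

\bigskip
\noindent\textit{Proof of Proposition \ref{moving}}

Let $|f|\le F$. Splitting the integrals along
$E_n=\{F>\delta\sqrt n\}$ and using Proposition \ref{expansion}, we get
\begin{align*}
|\sqrt n(Q_nf-P_0f)-\nu f|
&\le\delta\|\rho_n\|+\delta^{-1}(Q_n+P_0)(F^2\one_{E_n})
+|\nu|(F\one_{E_n}),\\
|Q_nf^2-P_0f^2|
&\le\delta\,|\nu|F+\delta^2\|\rho_n\|+(Q_n+P_0)(F^2\one_{E_n}).
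\end{align*}
Let $n\to\infty$ and then $\delta\to0$. By (L), both left sides tend to
zero. So $Q_n$ is admissible for large $n$ and $Q_nm_0'=O(n^{-1/2})$.
By (\ref{key}),
\[
T(Q_n)=\theta_0+O(n^{-1/2}),\qquad
\sqrt n\,(U(Q_n)-\phi(\alpha,\theta_0))\to\nu m_0 .
\]
By Proposition \ref{influence}, the denominator in the statement is the
standard deviation of $m_{T(Q_n)}$ under $Q_n$. It tends to $\sigma$,
because $|m_{T(Q_n)}-m_0|\le CF/\sqrt n$, $Q_nF^2$ is bounded, and
$\mathrm{Var}_{Q_n}m_0\to\sigma^2$. Both assertions now follow from
Proposition \ref{main}. \hfill$\square$

\end{document}
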